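\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title{The reversing number of a transitive tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
We determine, for every $n$, the order of the smallest tournament that has an $n$-vertex transitive tournament as a minimum feedback arc set. This settles a problem that goes back to 1995. We also prove fractional and asymptotic versions of Isaak's conjecture that every tournament with such a minimum feedback arc set contains $\binom n2$ arc-disjoint cycles.
\end{abstract}

\section{Introduction}

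A standard way to rank the players of a tournament is to order them so that as few arcs as possible point backwards. Such an ordering is called a \emph{median ordering}. The sets of backward arcs of median orderings are exactly the \emph{minimum feedback arc sets}, that is, the smallest sets of arcs meeting every directed cycle.

Which digraphs can these arcs form? Barth\'elemy, Hudry, Isaak, Roberts and Tesman \cite{BHIRT} showed that every acyclic digraph $D$ is a minimum feedback arc set of some tournament, and called the least number of additional vertices needed the \emph{reversing number} of $D$. Among $n$-vertex digraphs, this number is largest for the transitive tournament. Indeed, if we reverse some arcs of a minimum feedback arc set, then the others form a minimum feedback arc set of the new tournament. Let $s(n)$ be the order of the smallest tournament that has an $n$-vertex transitive tournament as a minimum feedback arc set, so that the reversing number in question is $s(n)-n$.

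It was shown in \cite{BHIRT} that $3n-4\log_2 n\le s(n)\le 3n-4$ for $n\ge4$. Using an integer program, Isaak \cite{Is} raised the lower bound to $3n-2-\floor{\log_2 n}$ or $3n-1-\floor{\log_2 n}$, depending on the binary expansion of $n$. He conjectured that his bounds are always tight, and proved this for $n=2^k-2^t$. Baldwin, Kronholm and Narayan \cite{BKN} added the case $n=2^k+2^{k-2}$, and Isaak and Narayan \cite{IN} gave necessary and sufficient conditions for a transitive feedback arc set to be minimum. We find $s(n)$ for all $n$. Let $W(n)$ be the total number of ones in the binary expansions of $0,1,\dots,n-1$.

\begin{thm}\label{thm:main}
For every $n\ge2$, we have
\[ s(n)=3n-2-\left\lfloor \frac{2W(n)}{n}\right\rfloor. \]
Explicitly, let $k=\floor{\log_2 n}$. Then $s(n)=3n-2-k$ if $n\ge\floor{2^{k+2}/3}$ or $n=2^k+2^{k-2}+\dots+2^{k-2j}$ for some $j\ge0$, and $s(n)=3n-1-k$ otherwise.
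\end{thm}

The lower bound is essentially Isaak's, and we include a short proof in the form that we need. The new part is the construction. It follows the graph of the Takagi function up to its last maximum, inserts a plateau, and then continues with the mirror image.

The simplest way to certify that a feedback arc set is minimum is to exhibit as many arc-disjoint cycles as it has arcs. Such a certificate need not exist in general. However, Isaak \cite{Is} conjectured that it does whenever the feedback arc set is a transitive tournament (see also \cite[Conjecture 15.4.1]{BG}). Florek \cite{Fl} showed that it is not enough for the feedback arc set to have a Hamilton path. We prove the fractional relaxation of Isaak's conjecture, using triangles only.

\begin{thm}\label{thm:frac}
Let $n\ge2$, and let $T$ be a tournament that has an $n$-vertex transitive tournament as a minimum feedback arc set. Then the directed triangles of $T$ can be given non-negative weights with sum $\binom n2$, so that the triangles through each arc have total weight at most $1$.
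\end{thm}

The proof uses matrix scaling, and rests on the observation that each scaling step keeps all $2\times2$ minors non-negative. Rounding the weights gives the conjecture up to a lower-order term.

\begin{thm}\label{thm:int}
Every tournament $T$ as in Theorem~\ref{thm:frac} contains at least $\binom n2-200n\log_2 n$ arc-disjoint directed triangles.
\end{thm}

\noindent
We are not able to remove the error term, so the exact form of this second conjecture is not settled here.

The two bounds in Theorem~\ref{thm:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Section~\ref{sec:pack} contains the proofs of Theorems~\ref{thm:frac} and~\ref{thm:int}.

\section{Lower bound}\label{sec:lower}

Consider an ordering of a tournament whose backward arcs are exactly the $\binom n2$ arcs among some vertices $x_1,\dots,x_n$, which appear in this order. Label the other vertices $1,2,\dots$ in order, and let $a_i$ be the number of them that precede $x_i$. Thus vertex $u$ lies after $x_i$ and before $x_j$ if and only if $a_i<u\le a_j$.

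We call a sequence of integers $a_1,\dots,a_n$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{r=1}^{\floor{(q-p)/2}}(a_{q+1-r}-a_{p+r})\ge\binom{q-p}{2}\qquad\text{for all }0\le p<q\le n.
\end{equation}
The case $q=p+2$ shows that admissible sequences are strictly increasing. The following characterization goes back to \cite{Is,IN}.

\begin{lem}\label{lem:median}
An ordering as above is a median ordering if and only if $a_1,\dots,a_n$ is admissible.
\end{lem}
\begin{proof}
Let $h=\floor{(q-p)/2}$. Move the vertices $x_{p+1},\dots,x_q$ to the position of $x_{p+h+1}$, and place them there in reverse order. This turns $\binom{q-p}2$ backward arcs into forward arcs. It also creates $\sum_{i=p+1}^q|a_i-a_{p+h+1}|$ backward arcs, and this number is the left-hand side of \eqref{eq:adm}. So \eqref{eq:adm} holds in every median ordering.

For the converse we use Lemma~\ref{lem:weights} below, whose proof needs only \eqref{eq:adm}. It gives triangle weights as in Theorem~\ref{thm:frac}, and hence every feedback arc set has at least $\binom n2$ arcs.
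\end{proof}

Adding a constant to a sequence does not affect admissibility. Therefore $s(n)-n$ is the minimum of $a_n-a_1$ over all admissible sequences.

It is convenient to work with partial sums. For a real function $f$ on $\{0,\dots,n\}$, put
\[ \Delta_f(p,q)=f(p)+f(q)-f\left(\left\lfloor\tfrac{p+q}2\right\rfloor\right)-f\left(\left\lceil\tfrac{p+q}2\right\rceil\right). \]
We say that $f$ is \emph{nearly concave} if $\Delta_f(p,q)\le\floor{(q-p)/2}$ for all $0\le p\le q\le n$. The \emph{rise} of $f$ is $\big(f(n)-f(n-1)\big)-\big(f(1)-f(0)\big)$. Neither notion is affected by adding an affine function to $f$.

Suppose that $a$ and $f$ are related by $a_i=2i-f(i)+f(i-1)$. With $h=\floor{(q-p)/2}$, the left-hand side of \eqref{eq:adm} equals
\[ 2h(q-p-h)-\Delta_f(p,q)=\binom{q-p}2+h-\Delta_f(p,q). \]
So $a$ is admissible if and only if $f$ is nearly concave. Moreover, $a_n-a_1$ is $2n-2$ minus the rise of $f$. This shows that
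\begin{equation}\label{eq:s}
s(n)=3n-2-\rho(n),
\end{equation}
where $\rho(n)$ is the largest rise of an integer-valued nearly concave function on $\{0,\dots,n\}$.

The function $W$ enters through its recurrence. We have $W(0)=W(1)=0$, and counting even and odd numbers separately gives
\begin{equation}\label{eq:W}
W(t)=W(\floor{t/2})+W(\ceil{t/2})+\floor{t/2}.
\end{equation}

\begin{lem}\label{lem:rise}
We have $\rho(n)\le 2W(n)/n$.
\end{lem}
\begin{proof}
If $g$ is nearly concave and $g(0)=g(1)=0$, then the inequalities $\Delta_g(0,t)\le\floor{t/2}$ and \eqref{eq:W} give $g(t)\le W(t)$ by induction. Let $f$ be nearly concave. Applying this to $f(t)$ and to $f(n-t)$, after subtracting suitable affine functions, we get
\[ f(n)-f(0)-n\big(f(1)-f(0)\big)\le W(n)\quad\text{and}\quad f(0)-f(n)+n\big(f(n)-f(n-1)\big)\le W(n). \]
The sum of the two left-hand sides is $n$ times the rise of $f$.
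\end{proof}

\section{Upper bound}\label{sec:upper}

We use two constructions. The first doubles the length of the domain and adds one to the rise.

\begin{lem}\label{lem:double}
If $f$ is nearly concave on $\{0,\dots,n\}$ and has rise $k$, then
\[ \tilde f(t)=f(\floor{t/2})+f(\ceil{t/2})+\floor{t/2} \]
is nearly concave on $\{0,\dots,2n\}$ and has rise $k+1$.
\end{lem}
\begin{proof}
If the increments of $f$ are $d_1,\dots,d_n$, then those of $\tilde f$ are $d_1,d_1+1,\dots,d_n,d_n+1$. So the rise is $k+1$.

Write $\tilde f(t)=g(t)+e(t)+t/2$, where $g(t)=f(\floor{t/2})+f(\ceil{t/2})$, and $e(t)$ is $0$ for even $t$ and $-1/2$ for odd $t$. For $p<q$, we check that $\Delta_g(p,q)+\Delta_e(p,q)\le\floor{(q-p)/2}$.

If $p=2x$ and $q=2y$, then $\Delta_g(p,q)=2\Delta_f(x,y)\le2\floor{(y-x)/2}$. Also, $\Delta_e(p,q)$ is $1$ if $y-x$ is odd, and $0$ otherwise. The sum is at most $y-x=(q-p)/2$.

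If $p=2x+1$ and $q=2y-1$, then $\Delta_e(p,q)\le0$ and
\[ \Delta_g(p,q)=\Delta_f(x,y)+\Delta_f(x+1,y-1)\le y-x-1=(q-p)/2. \]

If $p=2x$ and $q=2y+1$, then $\Delta_e(p,q)=0$ and
\[ \Delta_g(p,q)=\Delta_f(x,y)+\Delta_f(x,y+1)\le y-x=\floor{(q-p)/2}. \]
The remaining case is the mirror image of this one.
\end{proof}

By \eqref{eq:W}, repeated doubling of the zero function on $\{0,1\}$ produces $W$. Hence $W$ is nearly concave. (For even $q-p$, this inequality can be found in Allaart \cite{Al}.)

For the second construction, we define for each $k\ge0$
\[ N_k=\floor{2^{k+2}/3},\qquad c_k=\floor{N_k/2},\qquad \psi_k(t)=kt/2-W(t). \]
On $\{0,\dots,2^k\}$, the function $\psi_k$ is a rescaled copy of the Takagi function, although we will not need this. The binary expansion of $N_k$ is the alternating string $1010\dots$ of length $k+1$. So for $k\ge1$ we have $c_k=N_{k-1}$, and $N_k$ is $2N_{k-1}$ if $k$ is odd and $2N_{k-1}+1$ if $k$ is even. We also have
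\begin{equation}\label{eq:top}
\psi_k(N_k-c_k)=\psi_k(c_k).
\end{equation}
This is trivial for odd $k$. For even $k$, it holds because $N_k-c_k=c_k+1$ and the binary expansion of $c_k$ has $k/2$ ones.

\begin{lem}\label{lem:mirror}
Let $x,y$ be integers with $0\le x\le c_k$ and $x+y\ge N_k$. Then $\psi_k(x)\ge\psi_k(y)$, and the inequality is strict if $x+y>N_k$.
\end{lem}
\begin{proof}
We use induction on $k$. For $k=0$, the statement is that $W(1)\ge0$ and that $W(y)>0$ for $y\ge2$. Note that whenever the lemma holds for some $k$, its non-strict part extends to $x=N_k-c_k=\ceil{N_k/2}$ by \eqref{eq:top}.

Let $k\ge1$, and write $\{z\}$ for the fractional part of $z$. By \eqref{eq:W},
\[ \psi_k(x)-\psi_k(y)=D_1+D_2+\{x/2\}-\{y/2\}, \]
where
\[ D_1=\psi_{k-1}(\floor{x/2})-\psi_{k-1}(\ceil{y/2})\quad\text{and}\quad D_2=\psi_{k-1}(\ceil{x/2})-\psi_{k-1}(\floor{y/2}). \]
We have $x\le N_{k-1}$ and $x+y\ge2N_{k-1}$, so in each of $D_1,D_2$ the two arguments have sum at least $N_{k-1}$. By induction and the note above, $D_1,D_2\ge0$. Moreover, $D_1>0$ if $\floor{x/2}+\ceil{y/2}>N_{k-1}$.

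If $x$ is odd and $y$ is even, then $\psi_k(x)-\psi_k(y)\ge1/2$. If $x$ and $y$ have the same parity, then $\psi_k(x)-\psi_k(y)\ge D_1\ge0$, and $x+y>N_k$ implies $D_1>0$.

Finally, let $x$ be even and $y$ odd, so that $D_1>0$. If $k$ is odd, then $\psi_{k-1}$ is integer-valued, so $D_1\ge1$ and $\psi_k(x)-\psi_k(y)\ge1/2$. If $k$ is even, then $D_1\ge1/2$, so $\psi_k(x)-\psi_k(y)\ge D_2\ge0$. In this case $x+y>N_k$ implies $x+y\ge2N_{k-1}+3$, and then $D_2>0$ by induction, since $\ceil{x/2}=x/2\le c_{k-1}$.
\end{proof}

\begin{lem}\label{lem:plateau}
If $k\ge1$ and $n\ge N_k$, then $\rho(n)\ge k$.
\end{lem}
\begin{proof}
Write $N=N_k$, $c=c_k$ and $\psi=\psi_k$, so that $1\le c\le n-c$. For $0\le t\le n$, define
\[ t^*=\min\{t,\,c,\,n-t\},\qquad g(t)=\frac{kt}2-\psi(t^*)=W(t^*)+\frac{k(t-t^*)}2,\qquad f(t)=\floor{g(t)}. \]
Then $f(0)=f(1)=0$ and $f(n)-f(n-1)=\floor{kn/2}-\floor{k(n-2)/2}=k$. So $f$ has rise $k$, and it remains to show that it is nearly concave.

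The rounding error $\eta=g-f$ takes values in $\{0,1/2\}$. It vanishes on $[0,c]$, it is constant on $[n-c,n]$, and it vanishes at one or both of any two consecutive points of $[c,n-c]$. Fix $p<q$, and let $\mu=\floor{(p+q)/2}$, $\mu'=\ceil{(p+q)/2}$ and $h=\floor{(q-p)/2}$. The number
\[ \Delta_f(p,q)=\Delta_g(p,q)+\eta(\mu)+\eta(\mu')-\eta(p)-\eta(q) \]
is an integer, so it is enough to show that it is at most $h+1/2$.

Suppose first that $\mu'\le c$. Then $g$ agrees with $W$ at $p$, $\mu$ and $\mu'$. We also have $g(q)\le W(q)$. This is clear if $q\le c$, and otherwise it follows from Lemma~\ref{lem:mirror}, since $q^*+q\ge\min\{2c+1,n\}\ge N$. Hence $\Delta_g(p,q)\le\Delta_W(p,q)\le h$, and we are done because $\eta(\mu)=\eta(\mu')=0$.

Next suppose that $\mu\ge n-c$. As $(n-t)^*=t^*$, the previous case gives $\Delta_g(p,q)=\Delta_g(n-q,n-p)\le h$. Since $\eta(\mu')=\eta(q)$, we get $\Delta_f(p,q)\le h+1/2$.

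In the remaining case $\mu'>c$ and $\mu<n-c$, so both $\mu$ and $\mu'$ lie in $[c,n-c]$. For $0\le x\le c$, Lemma~\ref{lem:mirror} and \eqref{eq:top} give
\[ 2\psi(c)-2\psi(x)\le\psi(c)+\psi(N-c)-\psi(x)-\psi(N-x)=\Delta_W(x,N-x)\le c-x. \]
Therefore
\[ \Delta_g(p,q)=2\psi(c)-\psi(p^*)-\psi(q^*)\le\frac{(c-p^*)+(c-q^*)}2=\frac{q-p-\ell}2, \]
where $\ell$ is the length of the real interval $[p,q]\cap[c,n-c]$. If $\mu\ne\mu'$, then $\ell\ge1$, so $\Delta_g(p,q)\le h$, while $\eta(\mu)+\eta(\mu')\le1/2$. If $\mu=\mu'$, then this interval contains $[\mu-1,\mu+1]$, so $\Delta_g(p,q)\le h-1$. Either way, $\Delta_f(p,q)\le h+1/2$.
\end{proof}

Together, the two constructions cover every case that Lemma~\ref{lem:rise} allows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that the following are equivalent for integers $n\ge1$ and $k\ge0$:
\begin{enumerate}
\item[(a)] $\rho(n)\ge k$;
\item[(b)] $2W(n)/n\ge k$, or in other words $\psi_k(n)\le0$;
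\item[(c)] $n\ge N_k$, or $n=2^{k-j}N_j$ for some $0\le j\le k$.
\end{enumerate}
Lemma~\ref{lem:rise} shows that (a) implies (b). The zero function gives $\rho(n)\ge0$, so (c) implies (a) by Lemmas~\ref{lem:plateau} and~\ref{lem:double}.

We prove that (b) implies (c) by induction on $k$. If $n<2^k$, then each of the $k$ binary digits equals $1$ in at most half of the numbers $0,\dots,n-1$, and the leading one does so in fewer than half. This contradicts (b), so $n\ge2^k$. As $2^k=2^kN_0$, we may assume that $2^k<n<N_k$. Then $k\ge2$ and $N_k=2^k+N_{k-2}$, so $n=2^k+r$ with $0<r<N_{k-2}$. Now $W(n)=k2^{k-1}+r+W(r)$, which means that $\psi_{k-2}(r)=\psi_k(n)\le0$. By induction, $r=2^{k-2-j}N_j$ for some $j\le k-2$. Hence $n=2^{k-2-j}(2^{j+2}+N_j)=2^{k-(j+2)}N_{j+2}$, as required.

It follows that $\rho(n)=\floor{2W(n)/n}$, and \eqref{eq:s} gives the formula for $s(n)$. For the explicit form, let $k=\floor{\log_2n}\ge1$. Condition (c) holds for $k-1$, as $n>N_{k-1}$, and it fails for $k+1$, as $n<2^{k+1}$. So $\rho(n)=k$ if (c) holds for $k$, and $\rho(n)=k-1$ otherwise. Finally, the numbers $2^{k-j}N_j$ are exactly the sums $2^k+2^{k-2}+\dots$ in the statement.
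\end{proof}

\section{Packing triangles}\label{sec:pack}

We return to an ordering as in Section~\ref{sec:lower}, with an admissible sequence $a_1,\dots,a_n$ and $n\ge2$. Vertices before $x_1$ or after $x_n$ lie on no cycle, so we delete them. Then $a_1=0$, and the vertices other than $x_1,\dots,x_n$ are $1,\dots,m$, where $m=a_n$.

A \emph{triple} is a tuple $(i,u,j)$ with $a_i<u\le a_j$. It corresponds to the directed triangle $x_i\to u\to x_j\to x_i$. We have seen that median orderings give admissible sequences, so the next lemma proves Theorem~\ref{thm:frac}. It also completes the proof of Lemma~\ref{lem:median}.

\begin{lem}\label{lem:weights}
There are non-negative weights $X(i,u,j)$ on the triples such that
\[ \sum_uX(i,u,j)=1\ \text{ for all }i<j,\qquad\sum_jX(i,u,j)\le1\ \text{ for all }i,u,\qquad\sum_iX(i,u,j)\le1\ \text{ for all }u,j. \]
\end{lem}
\begin{proof}
We use an iteration in the style of Sinkhorn \cite{Si}. Call a non-negative matrix \emph{tidy} if its entries are non-decreasing along each row and non-increasing down each column, and all its $2\times2$ minors are non-negative. By the Cauchy--Binet formula, a product of tidy matrices is tidy; this is the basic composition rule of total positivity \cite{Ka}.

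A \emph{scaling} is a pair of tidy matrices $A\in[0,1]^{n\times m}$ and $B\in[0,1]^{m\times n}$ such that $A(i,u)>0$ exactly when $a_i<u$, and $B(u,j)>0$ exactly when $u\le a_j$. The two $0/1$ matrices with these supports form a scaling. For any scaling, the matrix $K=AB$ is tidy, and $0<K(i,j)\le m$ for $i<j$. Define
\[ X(i,u,j)=\frac{A(i,u)B(u,j)}{K(i,j)},\qquad \Phi(A,B)=\sum_{a_i<u}\ln A(i,u)+\sum_{u\le a_j}\ln B(u,j)-\sum_{i<j}\ln K(i,j). \]
These weights satisfy the equations in the lemma. We refer to the sums $\sum_jX(i,u,j)$ and $\sum_iX(i,u,j)$ as \emph{loads}.

\begin{claim}\label{cl:bound}
Every scaling satisfies $\Phi(A,B)\le mn\ln m$.
\end{claim}
\begin{proof}
Let $\gamma(i,j)=\ln(m/K(i,j))\ge0$ for $1\le i<j\le n$, and let $\gamma(i,j)=0$ if $i=0$ or $j=n+1$. For $p\ge0$ and $p+2\le q\le n$, put
\[ \lambda(p,q)=\gamma(p+1,q)-\gamma(p,q)-\gamma(p+1,q+1)+\gamma(p,q+1). \]
Then $\lambda(p,q)\ge0$. Indeed, for $p>0$ and $q<n$ this says that a $2\times2$ minor of $K$ is non-negative. If exactly one of $p=0$ and $q=n$ holds, it follows from the monotonicity of $K$. Finally, $\lambda(0,n)=\gamma(1,n)$. By telescoping,
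\begin{equation}\label{eq:gamma}
\gamma(i,j)=\sum_{p<i,\ q\ge j}\lambda(p,q)\qquad\text{for }1\le i<j\le n.
\end{equation}

For each $u$, take the index $k$ with $a_k<u\le a_{k+1}$, and let $M_u$ be the set of triples $(k+1-r,u,k+r)$ with $1\le r\le\min\{k,n-k\}$. Let $M$ be the union of the sets $M_u$. The number of triples $(i,u,j)\in M_u$ with $p<i$ and $j\le q$ is $\max\{0,\min\{k-p,q-k\}\}$. This is also the number of $r$ with $1\le r\le\floor{(q-p)/2}$ and $a_{p+r}<u\le a_{q+1-r}$. Summing over $u$ and using \eqref{eq:adm}, we see that $M$ has at least $\binom{q-p}2$ triples with $p<i$ and $j\le q$. So \eqref{eq:gamma} gives
\[ \sum_{i<j}\gamma(i,j)=\sum_{p,q}\lambda(p,q)\binom{q-p}2\le\sum_{(i,u,j)\in M}\gamma(i,j). \]
Every triple satisfies $K(i,j)\ge A(i,u)B(u,j)$, that is, $\gamma(i,j)\le\ln m-\ln A(i,u)-\ln B(u,j)$. Each pair $(i,u)$ and each pair $(u,j)$ occurs in at most one triple of $M$. As $|M|\le mn$ and the entries of $A$ and $B$ are at most $1$, we obtain
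\[ -\sum_{i<j}\ln K(i,j)\le\sum_{i<j}\gamma(i,j)\le mn\ln m-\sum_{a_i<u}\ln A(i,u)-\sum_{u\le a_j}\ln B(u,j). \qedhere \]
\end{proof}

\begin{claim}\label{cl:step}
Let $\eps>0$. If some load of a scaling is at least $1+\eps$, then there is another scaling for which $\Phi$ is larger by at least $\eps-\ln(1+\eps)$.
\end{claim}
\begin{proof}
Transposing a tidy matrix and reversing the order of its rows and columns gives a tidy matrix. So the roles of $A$ and $B$ are symmetric, and we may assume that the large load has the form $\sum_jX(i,u,j)$. For $a_i<u$, let
\[ R(i,u)=\sum_{j:\,a_j\ge u}\frac{B(u,j)}{K(i,j)}>0\qquad\text{and}\qquad A'(i,u)=\min\{1,1/R(i,u)\}. \]
Put $A'(i,u)=0$ for $a_i\ge u$. Note that the load at $(i,u)$ is $A(i,u)R(i,u)$.

We first check that $A'$ is tidy. Where it is defined, $R$ is non-decreasing in $i$ and non-increasing in $u$, so $A'$ has the required monotonicity. Consider the minor given by $i<i'$ and $u<u'$. It is non-negative if $A'(i',u)=0$, so assume that $a_{i'}<u$. Then the four relevant values of $R$ only involve indices $j>i'$. On the rows $i,i'$ and these columns, the matrix with entries $1/K$ has non-positive $2\times2$ minors. Since $B$ is tidy, the Cauchy--Binet formula gives $R(i,u)R(i',u')\le R(i,u')R(i',u)$. Thus the numbers
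\[ w=1/R(i',u),\qquad x=1/R(i,u),\qquad y=1/R(i',u'),\qquad z=1/R(i,u') \]
satisfy $xy\ge wz$ and $x,y\ge w$. We need that $\min\{1,x\}\min\{1,y\}\ge\min\{1,w\}\min\{1,z\}$. If $x,y\le1$, this follows from $xy\ge wz$. Otherwise one factor on the left is $1$, and the other is at least $\min\{1,w\}$. Hence $(A',B)$ is a scaling.

Let $K'=A'B$. Using $\ln t\le t-1$, we get
\[ \sum_{i<j}\ln\frac{K'(i,j)}{K(i,j)}\le\sum_{i<j}\frac{K'(i,j)-K(i,j)}{K(i,j)}=\sum_{a_i<u}\big(A'(i,u)-A(i,u)\big)R(i,u). \]
Therefore, omitting the arguments $(i,u)$,
\[ \Phi(A',B)-\Phi(A,B)\ge\sum_{a_i<u}\big((\ln A'-A'R)-(\ln A-AR)\big). \]
Every term is non-negative, because $A'$ maximizes $\ln t-tR$ over $t\in(0,1]$. For a load $L=AR\ge1+\eps$ we have $R>1$, so $A'=1/R$, and the term equals $L-1-\ln L\ge\eps-\ln(1+\eps)$.
\end{proof}

By Claim~\ref{cl:bound}, the step in Claim~\ref{cl:step} can only be repeated finitely many times for a given $\eps$. So for every $\eps>0$ there is a scaling with all loads below $1+\eps$. The weights lie in $[0,1]$, and any limit point of them as $\eps\to0$ has the required properties.
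\end{proof}

To pass from weights to disjoint triangles, we need the main step of Galvin's proof \cite{Ga} of the Dinitz conjecture.

\begin{lem}[Galvin]\label{lem:galvin}
Let $H$ be a bipartite graph with a linear order on the edges at each vertex. Suppose that each edge $e$ has a list of colours whose size exceeds the total number of edges that precede $e$ at its two ends. Then $H$ has a proper edge-colouring from these lists.
\end{lem}
\begin{proof}
Pick a colour that occurs in some list, and take a stable matching among the edges whose lists contain it. Give the matching this colour, delete its edges, and remove the colour from all lists. Every remaining edge that loses a colour also loses an edge preceding it, so we can continue by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
If more than $\binom n2$ vertices lie between some $x_i$ and $x_{i+1}$, we keep only $\binom n2$ of them. This preserves \eqref{eq:adm}, and leaves at most $n^5$ triples. Take the weights $X$ from Lemma~\ref{lem:weights}. We round them in phases by the linear-algebraic method of Beck and Fiala \cite{BF}, grouping the variables into consecutive blocks as in Bohus \cite{Bo}.

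Call a triple \emph{floating} if its weight lies strictly between $0$ and $1$, and suppose that there are $F>0$ of them. For each $i$, list the floating triples $(i,u,j)$ in non-decreasing order of $u$. Cut the list into consecutive blocks of size $8$, leaving at most $7$ triples at the end. Do the same for each $j$, in non-increasing order of $u$.

Consider the polytope of all ways to give the floating triples weights in $[0,1]$ without changing the sum over any block, or any of the sums $\sum_uX(i,u,j)$. A pair $(i,j)$ that has a floating triple has at least two, so there are at most $F/8+F/8+F/2=3F/4$ equations. Moving to a vertex of this polytope therefore leaves at most $3F/4$ floating triples. In such a phase, each of the sums
\[ \sum_{u\le v}\sum_jX(i,u,j)\qquad\text{and}\qquad\sum_{u\ge v}\sum_iX(i,u,j) \]
changes by at most $7$, because its floating triples consist of whole blocks and at most $7$ others.

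After at most $1+\log_{4/3}n^5\le14\log_2n$ phases, all weights are $0$ or $1$. Each pair $i<j$ now has a unique triple $(i,t(i,j),j)$ of weight $1$. Let $d=\floor{98\log_2n}$. By the inequalities in Lemma~\ref{lem:weights}, we have
\[ |\{j:t(i,j)\le v\}|\le v-a_i+d\quad\text{for }v>a_i,\qquad|\{i:t(i,j)\ge v\}|\le a_j-v+1+d\quad\text{for }v\le a_j. \]
For each $i$, mark $d$ pairs $(i,j)$ with the smallest values of $t$. For each $j$, mark $d$ pairs $(i,j)$ with the largest values of $t$. (If there are fewer than $d$ pairs, we mark all of them.) The unmarked pairs satisfy the two inequalities above without the term $d$.

View the unmarked pairs as the edges of a bipartite graph between two copies of $\{1,\dots,n\}$. Order the edges at each left vertex by increasing $t$, and at each right vertex by decreasing $t$, breaking ties arbitrarily. An edge $(i,j)$ with $t(i,j)=v$ is preceded by at most
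\[ (v-a_i-1)+(a_j-v)=a_j-a_i-1 \]
edges. By Lemma~\ref{lem:galvin}, there is a proper edge-colouring in which $(i,j)$ receives a colour $u$ with $a_i<u\le a_j$. The corresponding triangles $x_i\to u\to x_j\to x_i$ are arc-disjoint, and their number is at least $\binom n2-2dn\ge\binom n2-200n\log_2n$.
\end{proof}

\end{document}
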